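\documentclass[12pt]{amsart}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Radical Ideals of Principal Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The principal $t\times t$ minors of a generic $n\times n$ matrix generate an ideal $P_{n,t}$. Wheeler showed that $P_{n,2}$ is prime and that $P_{4,3}$ is radical, leaving open whether $P_{n,n-1}$ is radical for every $n$. We show that it is radical exactly when $n\le 5$. For larger $n$ we use a bi-invariant differential form on $\GL_n$ to write down, in characteristic zero, a polynomial that lies in the radical but not in the ideal. We also decide the question for minors of every other size: over any field, $P_{n,t}$ is radical if and only if $t\le 2$, $t=n$, or $(n,t)$ is $(4,3)$ or $(5,4)$.
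\end{abstract}

\maketitle

\section{Introduction}

Let $X=(x_{ij})$ be an $n\times n$ matrix of indeterminates over a field $K$, and let $R=K[X]$. For $T\subseteq\{1,\dots,n\}$, write $[T]$ for the \emph{principal minor} of $X$ whose rows and columns are both indexed by $T$. For $1\le t\le n$ we consider the ideal
\[
P_{n,t}=\langle\, [T] \;:\; |T|=t\,\rangle\subset R
\]
and the affine scheme $\V_{n,t}$ that it defines.

The ideal of all $t\times t$ minors of $X$ is prime, with Cohen--Macaulay quotient, by a theorem of Hochster and Eagon \cite{HE}. For principal minors, much of the literature concerns the polynomial relations that they satisfy \cite{HS,LS}. The ideals $P_{n,t}$ themselves were studied by Wheeler \cite{W1,W2}. She proved that $R/P_{n,2}$ is a normal complete intersection domain. She also showed that for $n\ge4$ the scheme $\V_{n,n-1}$ has two irreducible components, of codimensions $4$ and $n$, and that $P_{4,3}$ is radical. In \cite{W2} she analyzed the matrices of rank $n-2$ in $\V_{n,n-2}$.

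That work left open whether $P_{n,n-1}$ is radical for all $n$. More generally, one can ask when the principal minors of a given size generate every polynomial that vanishes on their common zeros. As far as we know, $(4,3)$ is the only pair with $3\le t<n$ for which this has been decided.

We answer the question for all $n$ and $t$ and in every characteristic. Theorem \ref{thm:class} states that
\[
P_{n,t}\text{ is radical}\quad\Longleftrightarrow\quad t\le2,\ \ t=n,\ \text{ or }\ (n,t)\in\{(4,3),(5,4)\}.
\]
Section \ref{sec:background} treats the radical cases and introduces an invariant $6$-form on $\GL_n$. In Section \ref{sec:nilpotent} we prove the central result, Theorem \ref{thm:main}, which uses one coefficient of this form to show that $P_{n,n-1}$ is not radical for $n\ge6$. This also disposes of every pair with $5\le t<n$. Section \ref{sec:other} handles the remaining sizes. In Theorem \ref{thm:53} we find an irreducible component along which $\V_{5,3}$ is nonreduced, and in Theorem \ref{thm:64} we show that the determinant is a nonzero nilpotent in a localization of $R/P_{6,4}$.

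\section{Principal minor ideals and invariant forms}\label{sec:background}

We collect the basic geometry of $\V_{n,t}$ in \S\ref{sec:ideals}. The differential form that supplies our nilpotents is described in \S\ref{sec:forms}.

\subsection{Principal minor ideals}\label{sec:ideals}

The ideal $P_{n,t}$ is defined over the prime field, which is perfect. Whether it is radical therefore depends only on the characteristic of $K$, and we assume from now on that $K$ is algebraically closed. Codimensions of sets of $n\times n$ matrices are taken in $K^{n\times n}$. We will use Jacobi's identity: for invertible $X$,
\begin{equation}\label{eq:jacobi}
[T]=\det X\cdot\det\big((X^{-1})_{i,j\notin T}\big).
\end{equation}

\begin{ex}\label{ex:small}
The ideal $P_{n,1}$ is generated by variables and $P_{n,n}=\langle\det X\rangle$, so both are prime. The generators of $P_{n,2}$ are the binomials $x_{ii}x_{jj}-x_{ij}x_{ji}$. Choose a term order in which their initial monomials are the $x_{ij}x_{ji}$. These are pairwise coprime, so the binomials are a Gr\"obner basis with squarefree initial ideal. Hence $P_{n,2}$ is radical and $\dim\V_{n,2}=\binom{n+1}{2}$.
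\end{ex}

Nilpotents persist when the matrix is enlarged.

\begin{lem}\label{lem:pad}
If $t\le m\le n$ and $P_{m,t}$ is not radical, then $P_{n,t}$ is not radical.
\end{lem}

\begin{proof}
Take $f\in\sqrt{P_{m,t}}\setminus P_{m,t}$ and regard it as a polynomial in the upper left $m\times m$ block of $X$. Then $f\in\sqrt{P_{n,t}}$. Setting the variables outside this block equal to zero fixes $f$ and maps $P_{n,t}$ into $P_{m,t}$, so $f\notin P_{n,t}$.
\end{proof}

The generators of $P_{n,n-1}$ are the diagonal entries $a_1,\dots,a_n$ of the adjugate matrix $\adj X$. Let $\W_m$ be the scheme defined by $a_1,\dots,a_m$, so that $\W_n=\V_{n,n-1}$. Each $\W_m$ contains the variety $\mathcal D$ of matrices of rank at most $n-2$, which is irreducible and Cohen--Macaulay of codimension $4$ \cite{HE}. The next lemma includes Wheeler's description \cite{W1} of the components of $\V_{n,n-1}$.

\begin{lem}\label{lem:strata}
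Let $4\le m\le n$.
\begin{enumerate}
\item[(a)] The invertible matrices in $\W_m$ form a smooth irreducible open subscheme, of codimension $m$.
\item[(b)] Every matrix of rank $n-1$ in $\W_m$ lies in the closure of this subscheme, and $\W_m$ is reduced at such a matrix.
\item[(c)] Let $M$ have rank $n-2$. Let $u_1,\dots,u_n$ and $v_1,\dots,v_n$ be the rows of two $n\times2$ matrices whose columns are bases of $\ker M$ and $\ker M^{T}$, respectively. If $u_1\otimes v_1,\dots,u_m\otimes v_m$ span $K^2\otimes K^2$, then $\W_m$ is smooth at $M$. This holds for a general $M\in\mathcal D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Inversion identifies this subscheme with the intersection of $\GL_n$ and the linear space of matrices whose first $m$ diagonal entries vanish. The intersection is nonempty, since it contains the matrix of an $n$-cycle.

(b) If $M$ has rank $n-1$, then $\adj M=uv^{T}$, where $u$ and $v$ span $\ker M$ and $\ker M^T$. The map $M\mapsto([u],[v])$ onto $\PP^{n-1}\times\PP^{n-1}$ has fibers of constant dimension, and the equations $u_1v_1=\dots=u_mv_m=0$ define a subset of codimension $m$ in the target. So the matrices of rank $n-1$ in $\W_m$ form a set of codimension $m+1$. Every component of $\W_m$ has codimension at most $m$, so a component through such a matrix must contain invertible matrices. On the open set where the rank is at least $n-1$, the scheme $\W_m$ is thus a generically reduced complete intersection, and hence is reduced.

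(c) Write $M=g\diag(0,I_{n-2})h$ with $g,h\in\GL_n$. The spanning condition does not depend on the chosen bases, so we may take them to be the first two columns of $h^{-1}$ and the first two rows of $g^{-1}$. For a $2\times2$ matrix $Z$ we have
\[
\adj\big(g\diag(Z,I_{n-2})h\big)=\det(gh)\,h^{-1}\diag\big(\adj Z,\ (\det Z)I_{n-2}\big)\,g^{-1}.
\]
Viewing $u_i$ and $v_i$ as column vectors, we see that the part of $a_i$ that is linear in $Z$ is $\det(gh)\,u_i^T(\adj Z)v_i$. If the tensors span, then the tangent space to $\W_m$ at $M$ has codimension at least $4$. Since $M\in\mathcal D\subseteq\W_m$, it follows that $\W_m$ is smooth at $M$. Finally, spanning is an open condition, and it holds when $(u_1,\dots,u_4)=(e_1,e_1,e_2,e_2)$ and $(v_1,\dots,v_4)=(e_1,e_2,e_1,e_2)$.
\end{proof}

We use the following theorem of Peskine and Szpiro \cite{PS}. Suppose that $C\subsetneq I$ are homogeneous ideals of the same height in $R$, that $C$ is a complete intersection, and that $R/I$ is Cohen--Macaulay. Then $R/(C:I)$ is Cohen--Macaulay of the same dimension. The first case of the next proposition is due to Wheeler \cite{W1}.

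\begin{prop}\label{prop:radical}
The ideals $P_{4,3}$ and $P_{5,4}$ are radical.
\end{prop}

\begin{proof}
Let $n\in\{4,5\}$ and $C=\langle a_1,\dots,a_4\rangle$. By Lemma \ref{lem:strata}, the scheme $\W_4$ has two components, namely $\mathcal D$ and the closure of its invertible points. Both have codimension $4$, and $\W_4$ is smooth at a general point of each. So $C$ is a generically reduced complete intersection, and $C=I\cap J$, where $I$ and $J$ are the prime ideals of these two components. This proves the case $n=4$.

Let $n=5$. We have $a_5\in I$. We also have $a_5\notin J$, because $\W_4$ contains the matrix of a permutation whose only fixed point is $5$. Hence $(C:a_5)=J=(C:I)$. By the theorem of Peskine and Szpiro, $R/J$ has projective dimension $4$. The exact sequence
\[
0\longrightarrow R/J\xrightarrow{\ a_5\ }R/C\longrightarrow R/P_{5,4}\longrightarrow0
\]
shows that $R/P_{5,4}$ has projective dimension at most $5$, so its associated primes have height at most $5$. If its nilradical were nonzero, the support of the nilradical would therefore have codimension at most $5$.

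By Lemma \ref{lem:strata}, this support contains only matrices of rank at most $2$, which have codimension $9$, and matrices of rank $3$ for which the five tensors $u_i\otimes v_i$ do not span. In the second case there is a nonzero bilinear form $\beta$ on $K^2$ with $\beta(u_i,v_i)=0$ for all $i$. For fixed $\beta$ these are five nonzero equations in disjoint sets of variables, and $[\beta]$ varies in $\PP^3$. So the condition has codimension at least $2$ on the tuples $(u_i,v_i)$, and hence on the pairs $(\ker M,\ker M^T)\in\Gr(2,5)\times\Gr(2,5)$. The map sending a matrix of rank $3$ to this pair is surjective with fibers of constant dimension. The support thus has codimension at least $4+2=6$, and the nilradical is zero.
\end{proof}

\subsection{An invariant form}\label{sec:forms}

In this subsection $K=\C$. For $X\in\GL_n$ and $n\times n$ matrices $B_1,\dots,B_6$, put
\[
\omega_X(B_1,\dots,B_6)=\sum_{\sigma\in S_6}\sign(\sigma)\,\tr\big(X^{-1}B_{\sigma(1)}\big)\,\tr\big(X^{-1}B_{\sigma(2)}\cdots X^{-1}B_{\sigma(6)}\big).
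\]
This expression is multilinear and alternating in the $B_k$, and
\begin{equation}\label{eq:invariance}
\omega_{gXh}(gB_1h,\dots,gB_6h)=\omega_X(B_1,\dots,B_6)\qquad\text{for }g,h\in\GL_n.
\end{equation}
It is the wedge product of the classical bi-invariant forms $\tr(X^{-1}dX)$ and $\tr\big((X^{-1}dX)^5\big)$; see Kostant \cite{K}. Its pole along $\det X=0$ has lower order than the definition suggests. Cancellation of this kind appears in the work of Brown \cite{B}. We give a direct proof of the statement that we need.

\begin{lem}\label{lem:pole}
For fixed $B_1,\dots,B_6$, the function $F(X)=(\det X)^3\,\omega_X(B_1,\dots,B_6)$ is a polynomial, and it vanishes on every matrix of rank at most $n-2$.
\end{lem}

\begin{proof}
First let $D=\diag(z_1,\dots,z_n)$ and suppose that each $B_k$ is a matrix unit. View the unit $E_{ij}$ as a directed edge from $i$ to $j$, and let $d_i$ be the number of the six edges that start at $i$. Then
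\[
(\det D)^3\,\omega_D(B_1,\dots,B_6)=\omega_I(B_1,\dots,B_6)\prod_i z_i^{3-d_i}.
\]
If this is nonzero, then the six edges are distinct, and they consist of a loop together with a closed walk of length five. Two non-loop edges that start at $i$ cannot be consecutive in the walk, so there are at most two of them. There is at most one loop at $i$. Hence $d_i\le3$. If $d_i=d_j=3$ for some $i\ne j$, then all six edges have both ends in $\{i,j\}$. This is impossible, as there are only four such edges.

By multilinearity and \eqref{eq:invariance}, we conclude the following for arbitrary $B_k$ and all $g,h\in\GL_n$: the function $F(gDh)$ is a polynomial in $z_1,\dots,z_n$ that vanishes whenever two of the $z_i$ vanish.

Now write $F=N/(\det X)^e$ with $N$ a polynomial and $e\ge0$ minimal. If $e>0$, then $N$ is nonzero at some matrix $g\diag(0,1,\dots,1)h$, and $F(g\diag(z_1,1,\dots,1)h)$ has a pole at $z_1=0$. This is a contradiction, so $F$ is a polynomial. Every matrix of rank at most $n-2$ has the form $gDh$ with $z_1=z_2=0$, so $F$ vanishes on it.
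\end{proof}

For $3\times3$ matrices the form can be evaluated by duality.

\begin{lem}\label{lem:three}
Let $B_1,\dots,B_6$ be a basis of the symmetric $3\times3$ matrices, and let
\begin{equation}\label{eq:Z}
Z=\begin{pmatrix}s_1&c_3&-c_2\\-c_3&s_2&c_1\\c_2&-c_1&s_3\end{pmatrix}.
\end{equation}
Then $(\det Z)^3\,\omega_Z(B_1,\dots,B_6)$ is a nonzero constant multiple of
\[
G=s_1s_2s_3-s_1c_1^2-s_2c_2^2-s_3c_3^2.
\]
\end{lem}

\begin{proof}
Let $\mathfrak g=\C^{3\times3}$, identified with its dual by the pairing $\tr(AB)$. Contraction with a volume form gives an isomorphism $\iota\colon\bigwedge^6\mathfrak g\to\bigwedge^3\mathfrak g^*=\bigwedge^3\mathfrak g$. For a linear automorphism $\phi$ of $\mathfrak g$, it satisfies
\[
\iota(\phi b)=\det(\phi)\,(\phi^{-1})^*\iota(b).
\]
In particular $\iota$ commutes with conjugation by $\GL_3$. So $\tau=\omega_I\circ\iota^{-1}$ is an alternating trilinear form on $\mathfrak g$ that is invariant under conjugation.

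Invariant multilinear functions of matrices are spanned by products of traces \cite{P}. The products $\tr A_1\tr A_2\tr A_3$ and $\tr(A_iA_j)\tr A_k$ are killed by antisymmetrization. Hence
\[
\tau(A_1,A_2,A_3)=\kappa\,\big(\tr(A_1A_2A_3)-\tr(A_2A_1A_3)\big)
\]
for a constant $\kappa$. To see that $\kappa\ne0$, evaluate $\omega_I(E_{22},E_{11},E_{12},E_{21},E_{13},E_{31})$. The nonzero terms are
\begin{gather*}
\tr(E_{22})\tr(E_{11}E_{12}E_{21}E_{13}E_{31}),\qquad
\tr(E_{22})\tr(E_{11}E_{13}E_{31}E_{12}E_{21}),\\
\tr(E_{11})\tr(E_{12}E_{22}E_{21}E_{13}E_{31}),
\end{gather*}
and those obtained by rotating the factors in the second trace. All of them come from even permutations, so the value is $15$.

The annihilator of the symmetric matrices has the basis
\[
L_1=E_{23}-E_{32},\qquad L_2=E_{31}-E_{13},\qquad L_3=E_{12}-E_{21}.
\]
So $\iota(B_1\wedge\dots\wedge B_6)$ is a nonzero multiple of $L_1\wedge L_2\wedge L_3$. Let $\phi$ be left multiplication by $Z^{-1}$. Then $\det\phi=(\det Z)^{-3}$, and $(\phi^{-1})^*$ is right multiplication by $Z$. Since $\omega_Z=\omega_I\circ\phi$, the function in the statement is a nonzero constant multiple of
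\[
\tr(L_1ZL_2ZL_3Z)-\tr(L_2ZL_1ZL_3Z).
\]
The first trace has eight terms, whose sum is $G-2c_1c_2c_3$. Transposing shows that the second trace is the negative of the first with $Z$ replaced by $Z^T$, so it equals $-G-2c_1c_2c_3$. The difference is $2G$.
\end{proof}

\section{A nilpotent from the invariant form}\label{sec:nilpotent}

Let $n\ge6$. Evaluating $\omega_X$ on $E_{11},\dots,E_{66}$ gives $\varphi(X^{-1})$, where
\[
\varphi(Y)=\sum_{\sigma\in S_6}\sign(\sigma)\;y_{\sigma(1)\sigma(1)}\;y_{\sigma(2)\sigma(3)}\,y_{\sigma(3)\sigma(4)}\,y_{\sigma(4)\sigma(5)}\,y_{\sigma(5)\sigma(6)}\,y_{\sigma(6)\sigma(2)}.
\]
Every term of $\varphi$ contains a diagonal entry, so $\varphi(\adj X)$ lies in $P_{n,n-1}$. By Lemma \ref{lem:pole} this polynomial is divisible by $(\det X)^3$. We show that the quotient still vanishes on $\V_{n,n-1}$ but no longer belongs to the ideal.

\begin{thm}\label{thm:main}
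For $n\ge6$, the ideal $P_{n,n-1}$ is not radical over any field. In characteristic zero, the polynomial
\[
f=(\det X)^3\,\varphi(X^{-1}),
\]
of degree $3n-6$, lies in $\sqrt{P_{n,n-1}}$ but not in $P_{n,n-1}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:pole}, $f$ is a homogeneous polynomial. Its coefficients are rational, so for the statement in characteristic zero we may take $K=\C$.

\smallskip
\noindent{\bf The polynomial lies in the radical}:
If $M\in\V_{n,n-1}$ is invertible, then $M^{-1}$ has zero diagonal, and so $f(M)=0$. By Lemma \ref{lem:strata}(b), $f$ then vanishes on the matrices of rank $n-1$ in $\V_{n,n-1}$ as well. It vanishes on $\mathcal D$ by Lemma \ref{lem:pole}. The Nullstellensatz gives $f\in\sqrt{P_{n,n-1}}$.

\smallskip
\noindent{\bf The polynomial is not in the ideal}:
Let $u_1,\dots,u_6\in\C^3$ be the vectors
\[
e_1,\quad e_2,\quad e_3,\quad e_2+e_3,\quad e_1+e_3,\quad e_1+e_2,
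\]
and let $u_i=0$ for $i>6$. The matrices $u_1u_1^T,\dots,u_6u_6^T$ are a basis of the symmetric $3\times3$ matrices. Let $U$ be the $n\times3$ matrix with rows $u_i^T$, and let $U'$ consist of its last $n-3$ rows. Let $\Pi$ be the matrix of an $(n-3)$-cycle, and set
\[
H=\begin{pmatrix}I_3&0\\U'&I_{n-3}\end{pmatrix}.
\]
With $Z$ as in \eqref{eq:Z}, define a ring homomorphism $\rho\colon R\to\C[s_1,s_2,s_3,c_1,c_2,c_3]$ by
\[
\rho(X)=(H^{T})^{-1}\diag(Z,\Pi^{-1})\,H^{-1}.
\]
Then $\det\rho(X)=\pm\det Z$ and
\begin{equation}\label{eq:inverse}
\rho(X)^{-1}=UZ^{-1}U^T+\diag(0,\Pi).
\end{equation}

Since $\Pi$ has zero diagonal, $\rho(a_i)=\pm u_i^T(\adj Z)u_i$. For $\{i,j,k\}=\{1,2,3\}$ we have
\[
(\adj Z)_{ii}=s_js_k+c_i^2,\qquad(\adj Z)_{ij}+(\adj Z)_{ji}=2c_ic_j.
\]
So $\rho$ maps $P_{n,n-1}$ into the homogeneous ideal
\[
Q=\langle\, s_2s_3+c_1^2,\ s_1s_3+c_2^2,\ s_1s_2+c_3^2,\ c_1c_2,\ c_1c_3,\ c_2c_3\,\rangle.
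\]

Now substitute \eqref{eq:inverse} into the definition of $f$. The terms that use $k$ factors from the constant summand are homogeneous of degree $9-(6-k)=3+k$ in the entries of $Z$. The cubic part of $\rho(f)$ is therefore
\[
\pm(\det Z)^3\,\varphi(UZ^{-1}U^T)=\pm(\det Z)^3\,\omega_Z(u_1u_1^T,\dots,u_6u_6^T),
\]
which is a nonzero multiple of $G$ by Lemma \ref{lem:three}. If $f$ were in $P_{n,n-1}$, then $G$ would be in $Q$.

For a cubic $h$, let $\ell(h)$ be the coefficient of $s_1s_2s_3$ in $h$ minus the sum of the coefficients of $s_1c_1^2$, $s_2c_2^2$ and $s_3c_3^2$. Among the products of a variable with a generator of $Q$, only the three cubics $s_i(s_js_k+c_i^2)$ involve any of these monomials, and $\ell$ vanishes on them. So $\ell$ vanishes on every cubic in $Q$. Since $\ell(G)=4$, we conclude that $f\notin P_{n,n-1}$.

\smallskip
\noindent{\bf Positive characteristic}:
Put $d=3n-6$. Let $W$ be a generic $n\times n$ matrix with zero diagonal, and let $A$ and $B$ be generic matrices of sizes $n\times(n-2)$ and $(n-2)\times n$. Lemma \ref{lem:strata} shows, in every characteristic, that a form $h\in R_d$ vanishes on $\V_{n,n-1}$ if and only if it lies in the kernel of the linear map
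\[
h\longmapsto\big(h(\adj W),\ h(AB)\big).
\]
On the other hand, $(P_{n,n-1})_d$ is the image of the linear map $(h_1,\dots,h_n)\mapsto\sum h_ia_i$ on forms $h_i$ of degree $d-n+1$. In the monomial bases, both maps are given by integer matrices that do not depend on $K$. Reduction modulo $p$ cannot increase the rank of an integer matrix. So on passing from characteristic zero to characteristic $p$, the dimension of $(\sqrt{P_{n,n-1}})_d$ cannot decrease and the dimension of $(P_{n,n-1})_d$ cannot increase. The first is larger than the second in characteristic zero, and hence in every characteristic.
\end{proof}

\begin{rmk}
By Lemma \ref{lem:strata}, the scheme $\V_{n,n-1}$ is smooth at a general point of each of its two components. Theorem \ref{thm:main} therefore implies that $P_{n,n-1}$ has an embedded prime for every $n\ge6$.
\end{rmk}

\begin{prob}
Determine the embedded primes of $P_{n,n-1}$, and find generators for its radical.
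\end{prob}

\section{Minors of other sizes}\label{sec:other}

Theorem \ref{thm:main} and Lemma \ref{lem:pad} cover all pairs with $5\le t<n$. For $t=3$ and $t=4$, the smallest undecided pairs are $(5,3)$ and $(6,4)$.

\subsection{A nonreduced component}

The component in the next theorem is a family of matrices of rank $n-2$, of the kind analyzed by Wheeler in \cite{W2}. We show that it carries a multiple structure.

\begin{thm}\label{thm:53}
The scheme $\V_{5,3}$ has an irreducible component of dimension $15$ along which it is generically nonreduced. In particular, $P_{5,3}$ is not radical.
\end{thm}

\begin{proof}
Let $\mathcal T$ be the set of $5\times5$ matrices with $x_{14}\ne0$ in which rows $2$ and $3$ are multiples of row $1$ and column $5$ is a multiple of column $4$. Such a matrix is given by its first row, the two row multipliers, and the first four entries of rows $4$ and $5$. So $\mathcal T$ is irreducible of dimension $5+2+8=15$.

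A three-element subset of $\{1,\dots,5\}$ contains two elements of $\{1,2,3\}$ or contains both $4$ and $5$. Hence $\mathcal T\subset\V_{5,3}$. At each point of $\mathcal T$ the upper left $3\times3$ block has rank at most one, so the differential of $[123]$ vanishes there. There are only nine other generators. The tangent space to $\V_{5,3}$ thus has dimension at least $16$ at every point of $\mathcal T$.

It remains to show that the closure of $\mathcal T$ is a component. Consider the ten-dimensional affine space $\mathcal S$ of matrices
\[
\begin{pmatrix}
1&1&1&1&1\\
1+p_1&1+p_2&1+p_3&1&1+p_5\\
1+q_1&1+q_2&1+q_3&1&1+q_5\\
0&1&0&1&1+r\\
0&0&1&1&1+s
\end{pmatrix}.
\]
Its origin $M$ lies in $\mathcal T$. On $\mathcal S$, nine of the principal minors have the following linear parts:
\[
\begin{array}{lll}
{[124]}:\ p_2,\qquad&{[134]}:\ q_3-q_1,\qquad&{[234]}:\ p_2-q_2,\\[2pt]
{[125]}:\ p_2-p_1,\qquad&{[135]}:\ q_3-q_5,&{[235]}:\ q_3-q_5-p_3+p_5,\\[2pt]
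{[145]}:\ s-r,&{[245]}:\ p_5-r,&{[345]}:\ s-q_5.
\end{array}
\]
These forms vanish simultaneously only on the line
\[
p_1=p_2=q_2=0,\qquad p_3=p_5=q_1=q_3=q_5=r=s=\varepsilon.
\]
The tenth minor is the quadratic form
\[
[123]=\det\begin{pmatrix}1&1&1\\p_1&p_2&p_3\\q_1&q_2&q_3\end{pmatrix},
\]
which equals $\varepsilon^2$ on that line. So the tangent cone of $\mathcal S\cap\V_{5,3}$ at $M$ is supported at the origin, and $M$ is an isolated point of this intersection.

Since $\mathcal S$ has codimension $15$, every component of $\V_{5,3}$ through $M$ has dimension at most $15$. The closure of $\mathcal T$ is therefore a component, and $\V_{5,3}$ is singular at its general point. As $K$ is algebraically closed, $\V_{5,3}$ is generically nonreduced along it.
\end{proof}

\subsection{A nilpotent determinant}

For the pair $(6,4)$ we use Jacobi's identity to compare $\V_{6,4}$ with $\V_{6,2}$, as in \cite{W1}.

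\begin{thm}\label{thm:64}
The ideal $P_{6,4}$ is not radical.
\end{thm}

\begin{proof}
Write $X=\left(\begin{smallmatrix}X'&b\\c^T&x_{66}\end{smallmatrix}\right)$ with $X'$ of size $5\times5$. On the open set $\det X'\ne0$ we use the coordinates
\[
W=(X')^{-1},\qquad u=Wb,\qquad v^T=c^TW,\qquad z=x_{66}-c^TWb.
\]
Then $\det X=z\det X'$, and for $z\ne0$,
\[
X^{-1}=\begin{pmatrix}W+uv^T/z&-u/z\\-v^T/z&1/z\end{pmatrix}.
\]
By \eqref{eq:jacobi}, the generators of $P_{6,4}$ are, up to the unit $\det X'$, the principal $2\times2$ minors of this matrix multiplied by $z$. The minor on $\{i,6\}$ gives $w_{ii}$. Modulo these five entries, the minor on $\{i,j\}$ with $i<j\le5$ gives $-g_{ij}$, where
\[
g_{ij}=w_{ij}w_{ji}\,z+w_{ji}\,u_iv_j+w_{ij}\,u_jv_i.
\]
Let $L$ be the field of rational functions in the twenty variables $w_{ij}$ with $i\ne j$. The determinant of the generic matrix $W$ with zero diagonal is nonzero, so
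\[
A=L[u_1,\dots,u_5,v_1,\dots,v_5,z]\big/\langle\, g_{ij}: 1\le i<j\le5\,\rangle
\]
is a localization of $R/P_{6,4}$. We show that $z$ is a nonzero nilpotent in $A$.

Give each $u_i$ and $v_i$ degree $1$ and give $z$ degree $2$. The $g_{ij}$ are homogeneous of degree $2$, so if $z$ were zero in $A$ it would be an $L$-linear combination of them. For $i<j$ the monomial $u_iv_j$ occurs only in $g_{ij}$, which forces all coefficients of such a combination to vanish. Thus $z\ne0$ in $A$.

Suppose that $z$ is not nilpotent in $A$. Let $\mathcal U$ be the open subset of $\V_{6,4}$ on which $\det X'$, $z$ and $w_{12}w_{21}$ are nonzero. The map $X\mapsto W$ sends $\mathcal U$ to the $20$-dimensional space of $5\times5$ matrices with zero diagonal. Its generic fiber is the spectrum of $A[1/z]\ne0$, so the map is dominant. At a point of $\mathcal U$ the equation $g_{12}=0$ forces $u\ne0$ and $v\ne0$. The torus action $(u,v,z)\mapsto(\lambda u,\mu v,\lambda\mu z)$ then shows that every nonempty fiber has dimension at least $2$. Hence $\dim\mathcal U\ge22$.

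However, $\mathcal U$ consists of invertible matrices, and by \eqref{eq:jacobi} inversion embeds it in $\V_{6,2}$. That scheme has dimension $21$ by Example \ref{ex:small}. This contradiction shows that $z$ is nilpotent. Since a localization of a reduced ring is reduced, $P_{6,4}$ is not radical.
\end{proof}

\subsection{The classification}

We can now assemble the cases.

\begin{thm}\label{thm:class}
Let $K$ be any field and let $1\le t\le n$. The ideal $P_{n,t}$ is radical if and only if $t\le2$, or $t=n$, or $(n,t)\in\{(4,3),(5,4)\}$.
\end{thm}

\begin{proof}
The listed ideals are radical by Example \ref{ex:small} and Proposition \ref{prop:radical}. Every other pair has $t=3$ and $n\ge5$, or $t=4$ and $n\ge6$, or $t\ge5$ and $n\ge t+1$. For the smallest value of $n$ in these three cases, the ideal is not radical by Theorems \ref{thm:53}, \ref{thm:64} and \ref{thm:main}, respectively. Lemma \ref{lem:pad} gives the same conclusion for all larger $n$.
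\end{proof}

\end{document}
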